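\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\Diff}{\mathrm{Diff}_0}
\newcommand{\Homeo}{\mathrm{Homeo}_0}
\newcommand{\QH}{\widetilde{QH}}

\title[Supremum plus infimum]{Supremum plus infimum: elementary quasimorphisms on surface diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kimura and Kuno, extending a theorem of Bowden, Hensel and Webb, proved that the space of nontrivial quasimorphisms on $\Diff(N_g)$ is infinite-dimensional for every closed nonorientable surface $N_g$ of genus $g\ge3$. We give a short, self-contained proof, which treats all closed surfaces of negative Euler characteristic at once. The quasimorphisms are explicit: evaluate a counting function on the trajectory of every point, and add the supremum to the infimum. The proof does not use curve graphs, pseudo-Anosov maps or the Bestvina--Fujiwara theorem.
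\end{abstract}

\maketitle

\section{Introduction}

A function $\varphi\colon G\to\R$ on a group is a \emph{quasimorphism} if
\[
\delta\varphi(f,f')=\varphi(ff')-\varphi(f)-\varphi(f')
\]
is bounded on $G\times G$. It is \emph{homogeneous} if $\varphi(f^n)=n\varphi(f)$ for all $n\in\Z$. Let $\QH(G)$ be the space of homogeneous quasimorphisms modulo homomorphisms. We write $\Diff(S)$ and $\Homeo(S)$ for the groups of diffeomorphisms and homeomorphisms of $S$ isotopic to the identity.

\begin{theorem}\label{main}
Let $S$ be a closed connected surface with $\chi(S)<0$, orientable or not. There are $A,B\in\Diff(S)$ such that $\QH(G)$ is infinite-dimensional for every subgroup $G\le\Homeo(S)$ containing $A$ and $B$. In particular, $\QH(\Diff(N_g))$ and $\QH(\Homeo(N_g))$ are infinite-dimensional for all $g\ge3$.
\end{theorem}

\subsection*{Previous results}
Bowden, Hensel and Webb \cite{BHW} proved that $\QH(\Diff(S))$ and $\QH(\Homeo(S))$ are infinite-dimensional for closed orientable $S$ of positive genus. This answered a question of Burago, Ivanov and Polterovich \cite{BIP}. Kimura and Kuno \cite{KK} proved the same for $N_g$ with $g\ge3$. Their proof, modelled on \cite{BHW}, rests on four inputs:
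\begin{enumerate}
\item uniform hyperbolicity of the nonseparating curve graphs of punctured surfaces \cite{Ras,Kuno};
\item a comparison of these graphs with the fine curve graph, which shows that the latter is hyperbolic;
\item the existence of point-pushing pseudo-Anosov classes \cite{Kra,IM}, and the positivity of their translation lengths on curve graphs \cite{MM,BF07};
\item the Bestvina--Fujiwara theorem on groups acting on hyperbolic graphs \cite{BF02}.
\end{enumerate}
Later work produces quasimorphisms for surfaces with boundary \cite{BHW2}, the Klein bottle \cite{Bo1}, and the projective plane and M\"obius band \cite{Bo2}. Jia and Long \cite{JL} use projection complexes to detect homeomorphisms supported in subsurfaces. All the proofs I know of pass through a hyperbolic graph built from curves or subsurfaces, followed by the Bestvina--Fujiwara construction.

\subsection*{What is new}
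We replace all four inputs by one elementary statement, Theorem~\ref{crit}. It says that, for suitable functions $q$ on pairs of points of the universal cover,
\[
\Phi(f)=\sup_{x\in\HH}q(x,\tilde fx)+\inf_{x\in\HH}q(x,\tilde fx)
\]
is a quasimorphism on the whole of $\Homeo(S)$. To my knowledge this construction is new. We state it in Section~\ref{s:crit}, deduce Theorem~\ref{main} in Section~\ref{s:count}, and prove it in Section~\ref{s:proof}.

We use only textbook facts about surfaces and trees, together with homogenization: if $\Phi$ is a quasimorphism, then $\lim_n\Phi(f^n)/n$ exists and defines a homogeneous quasimorphism \cite[\S2.2]{Cal}. The method does not cover surfaces with $\chi\ge0$.

\subsection*{Ideas taken from elsewhere}
Our functions $q$ are Brooks' counting functions \cite{Brooks} on a Bass--Serre tree; compare \cite{Fuj}. Gambaudo--Ghys \cite{GG} and Polterovich \cite{Pol} \emph{integrate} quasimorphisms of trajectories. Their argument needs an invariant measure; see \cite{BKMS} for what remains without one. Bicorn curves come from Przytycki--Sisto \cite{PS}, and homologically nontrivial bicorns from Rasmussen \cite{Ras} and Kuno \cite{Kuno}. Lemma~\ref{centre}, which we prove directly, is a relative of their slim triangle lemmas.

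\section{The construction}\label{s:crit}

Fix a hyperbolic metric and write $S=\HH/\Gamma$. The surface $S$ has a torus as a connected summand; in the nonorientable case, $N_g\cong T^2\#N_{g-2}$. So it contains two-sided simple closed geodesics $a,b$ that cross exactly once, at a point $o$. Orient them, choose a lift $\tilde o$, and regard $a,b$ also as elements of $\Gamma=\pi_1(S,o)$. The lift at $\tilde o$ of a loop $\gamma$ ends at $\gamma\tilde o$. Fix a thin annulus $U$ around $a$, with smooth coordinates $\R/\Z\times[-1,1]$ in which $a$ is the loop $s\mapsto(s,0)$ and $b\cap U=\{0\}\times[-1,1]$.

Every $f\in\Homeo(S)$ has a lift $\tilde f$ commuting with $\Gamma$, obtained by lifting an isotopy from the identity. It is unique because $\Gamma$ has trivial centre, so $f\mapsto\tilde f$ is a homomorphism. Since $S$ is compact, each $\tilde f$ moves points a bounded distance.

Homology and intersection numbers are taken mod $2$. Thus $a\cdot b=1$ and $a\cdot a=b\cdot b=0$. A subset $X\subset S$ \emph{carries} the classes in the image of $H_1(X)\to H_1(S)$. We call $X$
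\begin{itemize}
\item \emph{odd} if it carries a class $z$ with $z\cdot b=1$, and \emph{even} otherwise;
\item \emph{large} if it carries both $[a]$ and $[b]$, and \emph{small} otherwise.
\end{itemize}
Disjoint cycles have intersection number zero, and $[a],[b]$ are linearly independent. Hence:
\begin{itemize}
\item[(S1)] Any two large sets meet.
\item[(S2)] $X$ is small if it is even, or is disjoint from an odd set, or has $\dim H_1(X)\le1$.
\end{itemize}

Let $q\colon\HH\times\HH\to\R$ be invariant under the diagonal action of $\Gamma$. For a path $p\colon[0,1]\to S$ put $q(p)=q(\tilde p(0),\tilde p(1))$, where $\tilde p$ is any lift. This depends only on the homotopy class of $p$ relative to its endpoints. Call $q$ \emph{admissible} if, for some constant $D$:
\begin{itemize}
\item[(Q1)] $q(y,x)=-q(x,y)$ and $|q(x,y)+q(y,z)-q(x,z)|\le D$ for all $x,y,z$;
\item[(Q2)] for each $R$, the function $q$ is bounded on pairs at distance at most $R$;
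\item[(Q3)] $|q(\ell)|\le D$ for every loop $\ell$ with small image.
\end{itemize}
The annulus $U$ is small, and any path in $U$ can be closed up in $U$ by a path of bounded length. So for admissible $q$,
\begin{equation}\label{annulus}
q\text{ is bounded on the set of all paths in }U.
\end{equation}
For $f\in\Homeo(S)$ and $x\in S$ put $F_f(x)=q(\tilde x,\tilde f\tilde x)$. This does not depend on the lift $\tilde x$, and $F_f$ is bounded by (Q2).

\begin{theorem}\label{crit}
If $q$ is admissible, then $\Phi(f)=\sup F_f+\inf F_f$ is a quasimorphism on $\Homeo(S)$.
\end{theorem}

\section{Theorem \ref{crit} implies Theorem \ref{main}}\label{s:count}

Co-orient $b$ so that $a$ crosses it positively. Since $b$ has a collar, its lifts are geodesics whose mutual distances are bounded below. In particular they have no common endpoints at infinity. Let $T$ be the dual tree: its vertices are the complementary regions, and its edges are the lifts of $b$, directed by the co-orientation. The group $\Gamma$ acts on $T$ preserving directions. Let $\nu(x)$ be the region containing $x\in\HH$; if $x$ lies on a lift of $b$, take the region on the positive side. The map $\nu$ is equivariant.

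Call an oriented segment of $T$ \emph{forward} if it follows the direction of each of its edges. A concatenation of forward segments cannot backtrack, so it is a forward segment.

Let $L$ be the lift of $b$ through $\tilde o$, and let $v=\nu(\tilde o)$. Then $bv=v$, and $[v,av]$ is the single forward edge $aL$. For $k\ge1$ put
\[
\gamma_k=a^3b^3a^k,\qquad w_k=[v,\gamma_kv].
\]
The segment $w_k$ is forward and has length $k+3$. The first four edges of $a^{-3}w_k$ are
\begin{equation}\label{edges}
a^{-2}L,\quad a^{-1}L,\quad L,\quad b^3aL.
\end{equation}
Let $c_k(x,y)$ be the maximal number of edge-disjoint $\Gamma$-translates of $w_k$ that occur, with the correct orientation, in $[\nu(x),\nu(y)]$. Define
\[
q_k(x,y)=c_k(x,y)-c_k(y,x).
\]

\begin{lemma}\label{adm}
Each $q_k$ is admissible, with $D=3$.
\end{lemma}

\begin{proof}
Cutting a segment at a vertex lowers each of the two counts by $0$ or $1$, so it changes their difference by at most $1$. Cutting the three sides of a tripod at its centre gives (Q1). Property (Q2) holds because a geodesic segment of bounded length meets boundedly many lifts of $b$.

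For (Q3), let $\ell$ be a loop with $|q_k(\ell)|>3$. We show that its image is large. Lift $\cdots\ell\ell\ell\cdots$ to a bi-infinite path $\lambda$ through points $\gamma^nx$, where $\gamma\in\Gamma$ represents $\ell$. By (Q1),
\[
|q_k(x,\gamma^nx)|\ge n(|q_k(\ell)|-3)\longrightarrow\infty .
\]
So $\gamma$ has unbounded orbits in $T$ and translates along an axis. The segment $[\nu(x),\gamma^n\nu(x)]$ lies in this axis, apart from two end pieces whose length is independent of $n$. Hence the axis contains a translate of $w_k$. After changing the lift, and reversing $\ell$ if necessary, we may assume that the axis runs forward through the edges \eqref{edges}.

Let $I^-$ be the closed arc at infinity on the negative side of $a^{-1}L$, and $I^+$ the closed arc on the positive side of $aL$. The path $\lambda$ converges at both ends to the fixed points of $\gamma$ at infinity. The second and fourth edges in \eqref{edges} show that $\lambda$ runs from $I^-$ to $b^3I^+$. The first and third show that $a\lambda$ runs from $I^-$ to $I^+$. So $b^ia\lambda$ runs from $b^iI^-$ to $b^iI^+$.

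The isometry $b$ is a translation along $L$, and distinct lifts of $b$ neither cross nor share endpoints. Therefore the arcs $b^jI^-$ ($j\in\Z$) are disjoint and lie in order along one side of $L$. The same holds for the arcs $b^jI^+$ on the other side. Thus, for $i=1,2$, the disjoint arcs
\[
I^-,\quad b^iI^-,\quad b^3I^+,\quad b^iI^+
\]
occur in this cyclic order, and so $\lambda$ meets $b^ia\lambda$. That is, $\lambda$ contains two points $y$ and $b^iay$. The subpath between them projects to a loop in the image of $\ell$ with class $[a]+i[b]$. So this image carries $[a]+[b]$ and $[a]$, and it is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi_k$ be the quasimorphism obtained from $q_k$ by Theorem~\ref{crit}, and let $\varphi_k$ be its homogenization.

Let $A$ be the time-one map of the flow $(s,t)\mapsto(s+\tau\rho(t),t)$ on $U$, extended by the identity. Here $\rho\ge0$ is smooth, is supported in $(-1,1)$, and has $\rho(0)=1$. Let $B$ be the time-one map of a similar flow that preserves $b$ and carries $o$ once around $b$. Then $\tilde A\tilde o=a\tilde o$ and $\tilde B\tilde o=b\tilde o$. Put $f_k=A^kB^3A^3$. We check three facts.

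\smallskip
(i) \emph{$\varphi_k(f_k)\ge1$.} The flow of $A$ crosses $b$ only positively, and $\nu\circ\tilde B=\nu$. So $[\nu(x),\nu(\tilde f_k^nx)]$ is forward for all $x$ and all $n\ge1$. Its reverse contains no translate of $w_k$, so $q_k(x,\tilde f_k^nx)\ge0$. Since the lifts commute with $\Gamma$, we have $\tilde f_k^n\tilde o=\gamma_k^n\tilde o$. The segment $[v,\gamma_k^nv]$ is a concatenation of $n$ translates of $w_k$. Hence $\Phi_k(f_k^n)\ge n$.

\smallskip
(ii) \emph{$\varphi_k(A)=0$.} Every trajectory of the flow of $A$ is constant or lies in $U$. By \eqref{annulus}, $\Phi_k(A^n)$ is bounded in $n$.

\smallskip
(iii) \emph{For each fixed $f$, $\varphi_k(f)\to0$ as $k\to\infty$.} The number $R=\sup_xd_T(\nu(x),\nu(\tilde fx))$ is finite, and $|q_k(x,\tilde f^nx)|\le nR/(k+3)$. So $|\varphi_k(f)|\le2R/(k+3)$.

\smallskip
Now let $G$ contain $A$ and $B$. By (iii), the bounded functions $\delta\varphi_k$ on $G\times G$ tend to zero pointwise. They do not tend to zero uniformly, because
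\[
\delta\varphi_k(A^k,B^3A^3)\ge1-\varphi_k(B^3A^3)\longrightarrow1 .
\]
In a finite-dimensional space of bounded functions, pointwise convergence implies uniform convergence. So the $\delta\varphi_k$ span an infinite-dimensional space. Since $\delta$ is linear and vanishes on homomorphisms, $\QH(G)$ is infinite-dimensional.
\end{proof}

\section{Proof of Theorem \ref{crit}}\label{s:proof}

Fix an admissible $q$. In this section $s\approx t$ means that $|s-t|$ is at most a constant depending only on $q$ and the choices fixed in Section~\ref{s:crit}. It never depends on the curves, paths, points or homeomorphisms under discussion. A function $u$ is \emph{almost constant} on a set if $u(x)\approx u(y)$ for all $x,y$ in that set. For bounded $u\colon S\to\R$ put
\[
\mu(u)=\sup u+\inf u .
\]
Then $\mu(-u)=-\mu(u)$, $\mu(u+c)=\mu(u)+2c$ for constants $c$, and $|\mu(u)-\mu(u')|\le2\sup|u-u'|$.

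We shall attach a function $h_\alpha$ to each odd curve $\alpha$ and prove that
\begin{equation}\label{cocycle}
\mu(h_{\alpha_1}-h_{\alpha_2})+\mu(h_{\alpha_2}-h_{\alpha_3})\approx\mu(h_{\alpha_1}-h_{\alpha_3}).
\end{equation}
The theorem will follow because each $-F_f$ differs from some $h_\alpha$ by an almost constant function.

\subsection*{The function attached to a curve}
A \emph{polygonal} path consists of finitely many geodesic segments, and a \emph{curve} is a simple closed polygonal curve. Any finite union of these is a finite graph, so we need no transversality assumptions. We use the same letter for a path and its image. If $m$ is an odd curve, then $S\setminus m$ is connected because $[m]\ne0$, and it is small by (S2).

A path $p\colon[0,1]\to S$ is \emph{adapted} to $m$ if $p\subset m$ or $p((0,1))\cap m=\emptyset$. Subpaths of adapted paths are adapted. Any polygonal path can be cut, at finitely many points of $m$, into pieces adapted to $m$.

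\begin{lemma}\label{pot}
For each odd curve $m$ there is a bounded function $h_m\colon S\to\R$ such that
\[
q(p)\approx h_m(y)-h_m(x)
\]
for every path $p$ from $x$ to $y$ that is adapted to $m$.
\end{lemma}

\begin{proof}
Cut $S$ along $m$ to get a compact connected surface $S_m$ with interior $S\setminus m$. Evaluate $q$ on paths in $S_m$ by projecting them to $S$. Fix an interior base point. Every loop in $S_m$ at this point is homotopic into the small set $S\setminus m$, so $|q|\le D$ on it.

For $x\in S_m$ put $h(x)=q(p_x)$, where $p_x$ is a shortest path from the base point to $x$. By (Q2), $h$ is bounded (the bound may depend on $m$). If $p$ is a path in $S_m$ from $x$ to $y$, then the loop $p_x\,p\,p_y^{-1}$ shows that $|q(p)-h(y)+h(x)|\le3D$.

A point of $m$ has two preimages $x',x''$ in $S_m$. Join them by an embedded arc through the interior. Its projection is a simple loop, which is small by (S2). So $|h(x')-h(x'')|\le4D$. Define $h_m(x)$ to be the value of $h$ at a chosen preimage of $x$. Adapted paths lift to $S_m$, so the lemma follows.
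\end{proof}

Fix such a function $h_m$ for each odd curve $m$. For odd curves $\alpha$ and $m$, Lemma~\ref{pot} gives:
\begin{equation}\label{both}
h_\alpha-h_m\text{ is almost constant on any path adapted to both $\alpha$ and $m$.}
\end{equation}
The next lemma allows the path to cross $m$ any number of times.

\begin{lemma}\label{osc}
There is a constant $K>0$ with the following property. Let $\alpha,m$ be odd curves, and let $p$ be a polygonal path adapted to $\alpha$. Suppose that $p\cap m$ is covered by at most four connected sets $J\subset m$, with each $p\cup J$ small. Then any two values of $h_\alpha-h_m$ on $p$ differ by at most $K$.
\end{lemma}

\begin{proof}
Put $u=h_\alpha-h_m$. If $x,y\in p\cap J$, go from $x$ to $y$ along $p$ and return in $J$. This loop $\ell$ has small image, so
\[
0\approx q(\ell)\approx h_\alpha(y)-h_\alpha(x)+h_m(x)-h_m(y)=u(y)-u(x).
\]
Now cut $p$, at points of $m$, into pieces adapted to $m$. By \eqref{both} and the estimate above, there is a uniform constant $C$ such that $u$ varies by at most $C$ on each piece and on each set $p\cap J$. The values of $u$ at the successive cut points therefore move in steps of size at most $C$, and they lie in four intervals of length $C$. So they differ from one another by at most $7C$. Allowing for the pieces themselves, $K=9C$ works.
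\end{proof}

\subsection*{Additivity at a bicorn}
A \emph{bicorn} of odd curves $\alpha,\beta$ is an odd curve $m$ that is the disjoint union of two connected sets $I\subset\alpha$ and $J\subset\beta$. We allow $I$ or $J$ to be empty. The following lemma is the key step.

\begin{lemma}\label{add}
If $m$ is a bicorn of $\alpha$ and $\beta$, then
\[
\mu(h_\alpha-h_\beta)\approx\mu(h_\alpha-h_m)-\mu(h_\beta-h_m).
\]
\end{lemma}

\begin{proof}
Put $u=h_\alpha-h_m$ and $u'=h_m-h_\beta$. It suffices to show that
\begin{equation}\label{sup}
\sup(u+u')\approx\sup u+\sup u',
\end{equation}
since the same argument applied to $-u$ and $-u'$ handles the infima. We claim that one of the following holds:
\begin{itemize}
\item[(a)] $u\approx\sup u$ on all of $S$;
\item[(b)] $u\approx\sup u$ on some path $p\subset S\setminus\alpha$ for which $p\cup J$ is large.
\end{itemize}

Every point of $S$ is joined to a point outside $\alpha$ by a short segment adapted to both $\alpha$ and $m$. By \eqref{both}, we can therefore choose $x\notin\alpha$ with $u(x)\approx\sup u$. For the same reason, (a) holds if $u\ge u(x)-K$ throughout $S\setminus\alpha$.

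Otherwise, take a polygonal path in $S\setminus\alpha$ from $x$ to a point where $u<u(x)-K$, and cut it into pieces adapted to $m$. Stop after the first piece at whose final point $u<u(x)-K$, and call the resulting path $p$. Each piece of $p$ starts at a point where $u\ge u(x)-K$. So $u\approx\sup u$ on $p$, by \eqref{both}. On the other hand, $u$ varies by more than $K$ on $p$, and $p\cap m\subset J$ because $p$ misses $\alpha$. By Lemma~\ref{osc}, $p\cup J$ is large. This proves the claim.

In the same way, either $u'\approx\sup u'$ on all of $S$, or $u'\approx\sup u'$ on some path $p'\subset S\setminus\beta$ for which $p'\cup I$ is large. If the first alternative holds for $u$ or for $u'$, then \eqref{sup} is clear. Otherwise the large sets $p\cup J$ and $p'\cup I$ meet, by (S1). But $p\cap I$, $J\cap p'$ and $J\cap I$ are empty. So $p$ meets $p'$, and at a common point $u+u'\approx\sup u+\sup u'$. This proves \eqref{sup}.
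\end{proof}

\subsection*{Three curves}

\begin{lemma}\label{centre}
For any odd curves $\alpha_1,\alpha_2,\alpha_3$ there are bicorns $m_{ij}$ of $\alpha_i$ and $\alpha_j$, for $i<j$, such that the difference of any two of the functions $h_{m_{ij}}$ is almost constant on $S$.
\end{lemma}

\begin{proof}
Make $\alpha_1\cup\alpha_2\cup\alpha_3$ a finite simplicial graph, and list the $n_i$ edges of $\alpha_i$ in order around $\alpha_i$. Let $X_r$, $Y_s$, $Z_t$ be the unions of the first $r$, $s$, $t$ edges of $\alpha_1$, $\alpha_2$, $\alpha_3$ respectively. They are empty for indices $\le0$. We first find $r,s,t$ such that
\begin{equation}\label{threshold}
\begin{gathered}
X_r\cup Y_s,\quad X_r\cup Z_t,\quad Y_s\cup Z_t\quad\text{are odd},\\
X_{r-1}\cup Y_{s-1},\quad X_{r-1}\cup Z_{t-1},\quad Y_{s-1}\cup Z_{t-1}\quad\text{are even}.
\end{gathered}
\end{equation}

For $0\le r\le n_1$, let $s_r$ and $t_r$ be the least nonnegative integers for which $X_r\cup Y_{s_r}$ and $X_r\cup Z_{t_r}$ are odd. Both sequences are nonincreasing, with $(s_0,t_0)=(n_2,n_3)$ and $(s_{n_1},t_{n_1})=(0,0)$. Join the points $(s_r,t_r)$ in order by a lattice path, each step of which lowers one coordinate by $1$. Along this path, $Y_s\cup Z_t$ is odd at the start and empty at the end. Let $(s,t)$ be the last point at which it is odd; then $Y_{s-1}\cup Z_{t-1}$ is even. For some $r\ge1$ we have $s_r\le s\le s_{r-1}$ and $t_r\le t\le t_{r-1}$. These inequalities give the other four conditions in \eqref{threshold}.

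Next we choose a bicorn $m_{12}\subset X_r\cup Y_s$. If $X_r$ or $Y_s$ is a whole curve, take that curve. Otherwise both are arcs. Then $H_1(X_r\cup Y_s)$ is generated by the curves $I\cup J$, where $J$ is a component of $Y_s\setminus X_r$ with both ends on $X_r$, and $I$ is the subarc of $X_r$ between these ends. One of these curves is odd; take it. Choose $m_{13}\subset X_r\cup Z_t$ and $m_{23}\subset Y_s\cup Z_t$ in the same way.

Consider the arcs $X_{r-1},Y_{s-1},Z_{t-1}$ and the last edges of $X_r,Y_s,Z_t$, omitting any that are empty. The union of any two of these arcs is small by (S2). Indeed, either it is even by \eqref{threshold}, or it is the union of an arc and one edge, and so has $\dim H_1\le1$. Each $m_{ij}$ is a union of at most four subarcs of these arcs.

Let $m,m'$ be two of the bicorns. Apply Lemma~\ref{osc} with $\alpha=m'$, taking for $p$ each of the subarcs of $m'$ in turn, and for the sets $J$ the subarcs of $m$. It shows that $h_{m'}-h_m$ varies by at most $4K$ on $m'$. Finally, since $S\setminus m$ is connected, any point of $S$ can be joined to $m'$ by a path adapted to $m$. Stopped when it first meets $m'$, this path is adapted to both curves. By \eqref{both}, $h_{m'}-h_m$ is almost constant on $S$.
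\end{proof}

We can now prove \eqref{cocycle}. Take the bicorns of Lemma~\ref{centre} and put $h=h_{m_{12}}$. The right-hand side in Lemma~\ref{add} is unchanged when a constant is added to $h_m$. So we may replace each $h_{m_{ij}}$ by $h$, which gives
\[
\mu(h_{\alpha_i}-h_{\alpha_j})\approx\mu(h_{\alpha_i}-h)-\mu(h_{\alpha_j}-h)\qquad(i<j).
\]
These three relations imply \eqref{cocycle}.

\subsection*{From curves to homeomorphisms}

\begin{lemma}\label{homeo}
For each $f\in\Homeo(S)$ there is an odd curve $\alpha$ such that $h_\alpha+F_f$ is almost constant on $S$.
\end{lemma}

\begin{proof}
Approximate the loop $f^{-1}(a)$ by a homotopic polygonal loop in $f^{-1}(U)$. Its image is a finite graph carrying $[a]$, so it contains an odd curve $\alpha$. Put $u=h_\alpha+F_f$.

Let $p$ be a path from $x$ to $y$ adapted to $\alpha$, with a lift from $\tilde x$ to $\tilde y$. Applying (Q1) to the points $\tilde f\tilde x,\tilde x,\tilde y,\tilde f\tilde y$, and then Lemma~\ref{pot}, we get
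\[
q(f\circ p)\approx-F_f(x)+q(p)+F_f(y)\approx u(y)-u(x).
\]
If $p\subset\alpha$, then $f\circ p\subset U$, and $q(f\circ p)\approx0$ by \eqref{annulus}. So $u$ is almost constant on $\alpha$. For any $x\notin\alpha$, choose $p$ so that $f\circ p$ is a shortest geodesic from $f(x)$ to the compact set $f(\alpha)$. Then $p$ is adapted to $\alpha$ and ends at a point $y\in\alpha$. The length of $f\circ p$ is at most the diameter of $S$, so $u(x)\approx u(y)$ by (Q2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $f,f'\in\Homeo(S)$. Apply Lemma~\ref{homeo} to $\mathrm{id}$, $f'$ and $ff'$ to obtain curves $\alpha_1,\alpha_2,\alpha_3$. Relation \eqref{cocycle} is unaffected by adding a constant to any of its three functions. So we may replace them by $-F_{\mathrm{id}}=0$, $-F_{f'}$ and $-F_{ff'}$:
\[
\mu(F_{f'})+\mu(F_{ff'}-F_{f'})\approx\mu(F_{ff'}).
\]
By (Q1), $|F_{ff'}-F_{f'}-F_f\circ f'|\le D$. Also $\mu(F_f\circ f')=\mu(F_f)$, because $f'$ is a bijection. Hence $\Phi(f')+\Phi(f)\approx\Phi(ff')$.
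\end{proof}

\begin{remark}
The corollary of \cite{KK} on norms follows, with an explicit example. Let $\Delta=\sup|\delta\varphi_1|$. A product of $n$ commutators has $|\varphi_1|\le2n\Delta$. If $f$ is supported in a closed disc, then $\tilde f$ preserves each lift of the disc and fixes all other points, so $\varphi_1(f)=0$. Thus a product of $n$ such maps has $|\varphi_1|\le n\Delta$. Since $\varphi_1(AB^3A^3)\ge1$, the commutator length and the fragmentation norm grow at least linearly on the powers of $AB^3A^3$.
\end{remark}

\end{document}
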